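\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}

\title{Non-Integer Powers of Piatetski-Shapiro Primes of Fixed Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c>1$, $c\notin\mathbb N$, and $0<\gamma<1$. We prove that the inequality
\[ \left| p_1^c+\dots+p_s^c-N \right|<N^{-\eta} \]
is soluble for large $N$, with $s$ bounded, in primes of the form $\lfloor m^{1/\gamma}\rfloor$ whenever the counting function of these primes has the expected order of magnitude. For $\gamma>2426/2817$ and $c>5$, it is enough to take $s=4k\log k+k+O(1)$, where $k=c/\gamma$. The earlier theorem of Kumchev and Petrov requires $1-\gamma<(8c^2+12c+12)^{-1}$.
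\end{abstract}

\maketitle

\section{Introduction}

For $0<\gamma<1$, let $\mathcal N_\gamma=\{\lfloor m^{1/\gamma}\rfloor : m\in\mathbb N\}$. The primes in $\mathcal N_\gamma$ are the \emph{Piatetski-Shapiro primes of index $\gamma$}, and we write $\pi_\gamma(x)$ for their counting function. Piatetski-Shapiro \cite{PS53} showed that
\begin{equation}\label{eq:pnt}
\pi_\gamma(x)=(1+o(1))\frac{x^\gamma}{\log x}
\end{equation}
for $\gamma>11/12$. After many improvements, Rivat and Sargos \cite{RS} obtained \eqref{eq:pnt} for $\gamma>2426/2817=0.8611\dots$, and Rivat and Wu \cite{RW} proved that $\pi_\gamma(x)\gg x^\gamma/\log x$ for $\gamma>205/243=0.8436\dots$.

Piatetski-Shapiro \cite{PS52} also introduced a version of the Waring--Goldbach problem with a non-integer exponent $c>1$. He proved that every large real number is close to a sum of $(4+o(1))c\log c$ numbers $p^c$. Given a set of primes $\cP$, let $H(c;\cP)$ be the least $s$ for which there is an $\eta>0$ such that
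\begin{equation}\label{eq:main}
\big|p_1^c+p_2^c+\dots+p_s^c-N\big|<N^{-\eta}
\end{equation}
has a solution in $\cP$ for all large $N$. Every larger $s$ then has the same property, since the extra variables can be fixed. When $\cP$ consists of all the primes in $\mathcal N_\gamma$, we write $H_\gamma(c)$.

Kumchev and Petrov \cite{KP} combined the two problems. They solved \eqref{eq:main}, with $(\log N)^{-1}$ on the right, in primes from $\mathcal N_\gamma$ under the conditions
\begin{equation}\label{eq:KP}
c>5,\qquad 1-\gamma<(8c^2+12c+12)^{-1},\qquad s\ge 4c\log c+\tfrac43c+10 .
\end{equation}
Here the range of $\gamma$ shrinks to a point as $c$ grows. The reason is that a Fourier expansion of the indicator function of $\mathcal N_\gamma$ costs a factor $X^{1-\gamma}$, while an exponential sum of length $X$ and degree $c$ is only known to save about $X^{1/c^2}$. The range of $\gamma$ also depends on the degree in the work of Akbal and G\"ulo\u glu \cite{AG} on integer powers and in the recent estimates of Shao and Sun \cite{SS}. Our main theorem removes this dependence and covers the whole Rivat--Sargos range.

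\begin{theorem}\label{thm1}
There is an absolute constant $C$ with the following property. Let $c>5$, $c\notin\mathbb N$, let $2426/2817<\gamma<1$, and put $k=c/\gamma$. Then
\[ H_\gamma(c)\le 4k\log k+k+C. \]
\end{theorem}

The number $k$ is the natural degree of the problem: counting the available sums shows that $H_\gamma(c)\ge k$. In the range \eqref{eq:KP} one has $k=c+O(1/c)$, so for large $c$ the theorem also uses fewer variables than \cite{KP}. We have not computed $C$.

The proof uses no exponential sum estimate over primes. It applies to every index, and to every set of primes $\cP\subseteq\mathcal N_\gamma$ such that, for some $\delta\in(0,1]$ and all large $x$,
\begin{equation}\label{eq:dens}
\#\{p\in\cP: p\le x\}\ge \delta x^\gamma/\log x .
\end{equation}

\begin{theorem}\label{thm2}
Let $0<\gamma<1$, and let $\cP\subseteq\mathcal N_\gamma$ be a set of primes satisfying \eqref{eq:dens}. Then $H(c;\cP)$ is finite for every non-integer $c>1$. In particular, $H_\gamma(c)$ is finite for every such $c$ when $\gamma>205/243$.
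\end{theorem}

\begin{theorem}\label{thm3}
Let $\gamma$ and $\cP$ be as in Theorem \ref{thm2}, and suppose that the ratio of consecutive elements of $\cP$ tends to $1$. Put $k=c/\gamma$ and $\omega=1-\{1/\gamma\}$. Then for all non-integers $c>c_0(\gamma)$ one has
\[ H(c;\cP)\le 4k\log k+\big(2-2\log(2\omega)\big)k+C(\gamma,\delta). \]
When $\gamma>205/243$, one may take $c_0=5$, and $C$ depends on $\delta$ alone.
\end{theorem}

The condition on ratios is necessary: if $\cP$ misses $(x,(1+\eps)x)$ for arbitrarily large $x$, then $H(c;\cP)\ge(1+\eps)^c$. Both hypotheses follow from \eqref{eq:pnt}, and also from lower bounds in short intervals such as those in the preprint \cite{GG}. Any extension of the prime number theorem for $\mathcal N_\gamma$ therefore carries over to \eqref{eq:main}. Letting $\gamma\to1$, we also find that $4c\log c+(2-2\log2)c+O(1)$ unrestricted primes suffice; compare \cite{KW} for integer exponents.

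One expects that $H_\gamma(c)\ll k$, and we do not prove this: the factor $4\log k$ is the same as in \cite{PS52,KP}. Chow and Dietmann \cite{CD} have recently obtained a linear bound in Waring's problem, but their method relies on congruences and on smooth variables, and neither is available here.

Our argument has two parts. First, we cut the range of $m$ into arithmetic progressions on which $\lfloor m^{1/\gamma}\rfloor$ is exactly a polynomial. Vinogradov's method, in the form described by Heath-Brown \cite{HB}, is applied to all these progressions at once, and the factor $X^{1-\gamma}$ never appears. The partition follows Gowers \cite[\S5]{Go}. The local polynomial or Beatty structure of such sequences has been used for other purposes in \cite{FW,Sp}. Second, we pass to the primes through a sieve majorant and a large values inequality, in the spirit of Ramar\'e and Ruzsa \cite{RR} and Green and Tao \cite{GT}. The use of diminishing ranges is as in \cite{PS52,KP}.

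\medskip

\paragraph*{\em Notation.}
Throughout, $c>1$ is not an integer, and
\[ a=1/\gamma,\qquad k=ac,\qquad D=\lfloor a\rfloor,\qquad \omega=D+1-a,\qquad n_m=\lfloor m^a\rfloor . \]
We assume that $a\notin\mathbb N$, as otherwise $\mathcal N_\gamma$ contains no primes. The parameter $M$ is large, $\cI(M)=(M,M+M/k]$, and
\[ T_d(\theta;M)=\sum_{\substack{m\in\cI(M)\\ d\mid n_m}}e(\theta n_m^c),\qquad e(x)=e^{2\pi ix}. \]
We write $(x)_j=x(x-1)\cdots(x-j+1)$, $\|x\|$ for the distance from $x$ to $\mathbb Z$, and $\widehat\mu(\xi)=\int e(\xi x)\,d\mu(x)$. The number $\eps>0$ is arbitrarily small, while $\eta>0$ is small in terms of the fixed parameters. Both may change from line to line. Implied constants may depend on $c$, $\gamma$, $\cP$ and other fixed parameters unless we say otherwise. This does not affect the count of variables in Theorems \ref{thm1} and \ref{thm3}.

\section{Lemmas}

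\begin{lemma}\label{lem:vdc}
Given $\kappa>0$ and $B\ge1$, there is a $\kappa'=\kappa'(\kappa,B)>0$ with the following property. Let $M^\kappa\le F\le M^B$, and let $f$ be a smooth real function on an interval $I\subseteq[M,2M]$ with $|f^{(j)}(x)|\asymp FM^{-j}$ for $1\le j\le B+2$. Then $\sum_{m\in I}e(f(m))\ll M^{1-\kappa'}$.
\end{lemma}

\begin{proof}
If $F\le M^{1/2}$, the Kusmin--Landau inequality \cite[Theorem 2.1]{GK} gives the bound $O(M/F)$. Otherwise, choose $j\ge2$ with $\lambda=FM^{-j}\in[M^{-3/2},M^{-1/2}]$. Van der Corput's estimate (see \cite[(1)]{HB}) bounds the sum by
\[ O\big(M\lambda^{1/(2^j-2)}+M^{1-2^{2-j}}\lambda^{-1/(2^j-2)}\big), \]
and both terms save a power of $M$.
\end{proof}

\begin{lemma}\label{lem:low}
There is a $\kappa_0\in(0,1/2]$, depending only on $D$, such that for $d\le M^{1/2}$, all intervals $I\subseteq\cI(M)$ and all arcs $\mathcal A\subseteq\mathbb R/\mathbb Z$, one has
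\begin{equation}\label{eq:disc}
\#\{m\in I: m^a/d\in\mathcal A\}=|I||\mathcal A|+O(M^{1-\kappa_0}).
\end{equation}
Moreover,
\begin{equation}\label{eq:low}
T_d(\theta;M)=\frac1d\int_{\cI(M)}e(\theta x^k)\,dx+O\big((1+|\theta|M^k)M^{1-\kappa_0}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $1\le h\le M^{1/2}$, Lemma \ref{lem:vdc} applies to $hx^a/d$ with $\kappa=1/2$ and $B=D+2$. The Erd\H os--Tur\'an inequality then gives \eqref{eq:disc}. We have $d\mid n_m$ if and only if $\{m^a/d\}<1/d$, and $n_m^c=m^k+O(M^{k-1})$. Hence \eqref{eq:low} follows by partial summation.
\end{proof}

The next two lemmas prepare for our main exponential sum estimate.

\begin{lemma}\label{lem:part}
For each $D\ge2$ there is an integer $C_D$ with the following property. For integers $E\ge1$ and $H\ge3$, put $L_1(E,H)=EH^2$ and $L_D(E,H)=(EH)^{C_D}$. Let $D\ge1$, and let $P$ be a real polynomial of degree at most $D$. Then any finite set of at least $L_D(E,H)$ consecutive integers can be partitioned into progressions $\{x+qh:0\le h<H'\}$, with $q\ge1$ and $H\le H'<2H$, such that
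\[ \big\|q^iP^{(i)}(x)/i!\big\|\le E^{-1}H^{-i}\qquad(1\le i\le D). \]
\end{lemma}

\begin{proof}
When $D=1$, Dirichlet's theorem gives $q\le EH$ with $\|qP'\|\le(EH)^{-1}$. Each class modulo $q$ contains at least $H$ of our integers, and we cut it into progressions of the required lengths.

Let $D\ge2$, $L=L_{D-1}(2E,H)$ and $Z=2E(5L)^D$, and let $\beta$ be the coefficient of $x^D$ in $P$. By Vinogradov's theorem on small fractional parts (see \cite{Ba} or \cite[\S5]{Go}), there is a positive integer $q_1\le Z^{O_D(1)}$ with $\|\beta q_1^D\|\le1/Z$. If $C_D$ is large, our set splits into progressions $\{x_1+q_1y:0\le y<L'\}$ with $L\le L'<2L$. On each of them,
\[ P(x_1+q_1y)=P_1(y)+by^D+\beta'y^D,\qquad \deg P_1<D,\quad b\in\mathbb Z,\quad|\beta'|\le1/Z. \]
Apply the case $D-1$ to $P_1$, with $2E$ in place of $E$. Each resulting progression $y=y_0+q_2h$ has $y_0<2L$ and $q_2H<3L$. The coefficient of $h^i$ in $\beta'(y_0+q_2h)^D$ is therefore at most $(2E)^{-1}H^{-i}$ in absolute value, and the lemma follows by induction.
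\end{proof}

\begin{lemma}\label{lem:g}
Define $\phi_j(\mathbf z)$, for $z_0>0$, by $(z_0+z_1y+\dots+z_Dy^D)^c=\sum_{j\ge0}\phi_j(\mathbf z)y^j$. Let $z_i^*=\binom ai$ and $g_j=\phi_j(\mathbf z^*)$. Then no $D$ consecutive numbers $g_j$ all vanish, and
\begin{equation}\label{eq:g}
(k-j)g_j-(a-D)z_D^*\frac{\partial\phi_j}{\partial z_D}(\mathbf z^*)=(j+1)g_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $G(y)=\sum_{i\le D}\binom aiy^i$ satisfies
\[ (1+y)G'=aG-(a-D)z_D^*y^D. \]
Multiplying by $cG^{c-1}$ and comparing coefficients of $y^j$, we get \eqref{eq:g}. Since $G(0)=1$, the same identity shows that the zeros of $G$ are simple.

The equation $G\cdot(G^c)'=cG'G^c$ expresses $(j+1)g_{j+1}$ linearly in the preceding $D$ coefficients. If $D$ consecutive coefficients vanished, $G^c$ would thus be a polynomial $Q$. But $Q'/Q=cG'/G$ has residue $c\notin\mathbb Z$ at a zero of $G$, which is impossible.
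\end{proof}

\begin{lemma}\label{lem:weyl}
Fix positive integers $r$ and $J$. Let $E\ge1$ and $H\ge3$ be integers, and put $L=L_D(E,H)$ and $F=|\theta|M^k$. Suppose that
\[ L^{D+1}<M^\omega,\qquad M^r/L\le F\le(M/L)^{J-D}. \]
Then
\[ \sum_{d\le E}|T_d(\theta;M)|\ll M^{1+\eps}\big(EL^{D+1}M^{-\omega}+EM^DH^{-r}\big)^{1/(J^2+J)}. \]
\end{lemma}

\begin{proof}
{\sl Step 1: Polynomial pieces.} Divide $\cI(M)$ into blocks of at least $L$ and fewer than $2L$ consecutive integers. For each $d\le E$ and each block, apply Lemma \ref{lem:part} to the Taylor polynomial of degree $D$ of $x^a/d$ at the start of the block. Every resulting progression $\{x+qh\}$ has $qH\le3L$, and so $q\le L$.

On a block, the $i$th derivatives of $x^a$ and of its Taylor polynomial differ by $O(M^{-\omega}L^{D+1-i})=O(L^{-i})$. Hence there are integers $B_1,\dots,B_D$, all divisible by $d$, with
\begin{equation}\label{eq:B}
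B_i=\binom ai x^{a-i}q^i+O(H^{-i}).
\end{equation}
On $[0,2H]$, the function $g(h)=(x+qh)^a-\sum_{i=1}^DB_ih^i$ equals $x^a+O(1)$. Its $(D+1)$th derivative does not vanish, so it has at most $D+1$ intervals of monotonicity. The progression therefore splits into $O(1)$ \emph{pieces}, given by intervals of $h$, on each of which $\lfloor g(h)\rfloor$ has a constant value $B_0$. Thus \eqref{eq:B} also holds for $i=0$, and on the piece
\[ n_{x+qh}=P(h)=B_0+B_1h+\dots+B_Dh^D. \]

We keep only the pieces with $d\mid B_0$. Then $T_d(\theta;M)$ is the sum of the sums $\Sigma=\sum_he(\theta P(h)^c)$ over the pieces belonging to $d$. If a progression contains such a piece, then for each of its elements $m$ the number $d$ divides an integer $m^a+O(1)$. For fixed $d$ the progressions are disjoint. By the divisor bound, the number of pieces for all $d\le E$ together is $O(M^{1+\eps}/H)$.

\smallskip

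{\sl Step 2: The mean value theorem.} Put $z_i=B_iq^{-i}x^{i-a}$. By \eqref{eq:B},
\begin{equation}\label{eq:z}
z_i=z_i^*+O(M^{-1})\quad(i<D),\qquad z_D=z_D^*+O(M^{D-a}).
\end{equation}
The coefficient of $h^j$ in the Taylor series of $\theta P(h)^c$ is $\beta_j=\theta q^jx^{k-j}\phi_j(\mathbf z)$. On $[0,2H]$, the remainder after the term of degree $J$ has derivative $\ll F(q/M)^{J+1}H^J\ll1/H$. Attach to the piece the box
\[ \mathcal B=\big\{\mathbf t\in(\mathbb R/\mathbb Z)^J:\|t_j-\beta_j\|\le H^{-j}\ \ (1\le j\le J)\big\}. \]
Its measure is $\asymp H^{-b/2}$, where $b=J^2+J$. For $\mathbf t\in\mathcal B$, partial summation gives
\[ \Sigma\ll S^*(\mathbf t)=\max_{I}\bigg|\sum_{h\in I}e(t_1h+\dots+t_Jh^J)\bigg|, \]
the maximum being over intervals $I\subseteq[0,2H]$.

By Vinogradov's mean value theorem \cite{BDG,Wo}, the $b$th moment of the sum with $I=[0,2H]$ is $O(H^{b/2+\eps})$. Detecting $I$ by a Fourier integral in $t_1$ costs a logarithm, so the same bound holds for $S^*$. Suppose that no point lies in more than $\mathcal M$ boxes. Averaging over each box, we get $\sum|\Sigma|^b\ll\mathcal MH^{b+\eps}$. H\"older's inequality and Step 1 now yield
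\begin{equation}\label{eq:holder}
\sum_{d\le E}|T_d(\theta;M)|\ll M^{1+\eps}(\mathcal MH/M)^{1/b}.
\end{equation}

\smallskip

{\sl Step 3: The overlap of the boxes.} Fix $\mathbf t$, $d$ and $q$, and put
\[ \lambda_j=Fq^jM^{-j-1},\qquad \Lambda=L^DM^{-\omega}. \]
The $\lambda_j$ decrease with ratio $q/M$. Our hypotheses give $\lambda_{r-1}\ge1/L>\Lambda$ and $\lambda_{J-D}\le1/M\le\Lambda$. By Lemma \ref{lem:g}, there is a $j$ with
\begin{equation}\label{eq:j}
r\le j\le J,\qquad g_{j+1}\ne0,\qquad \Lambda(q/M)^D\le\lambda_j\le\Lambda .
\end{equation}

By \eqref{eq:B}, the integer $B_D$ takes $O(M^{1-\omega}q^D)$ values, and each value confines $x$ to an interval of length $O(M^\omega q^{-D})$. Fix $B_D$, and regard $z_D=B_Dq^{-D}x^{D-a}$ as a function of the real variable $x$ on this interval. Then \eqref{eq:z} gives $\beta_j=\Psi(x)+O(\lambda_j)$, where
\[ \Psi(x)=\theta q^jx^{k-j}\phi_j\big(z_0^*,\dots,z_{D-1}^*,z_D(x)\big). \]
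Since $xz_D'(x)=-(a-D)z_D(x)$ and $z_D(x)=z_D^*+o(1)$, it follows from \eqref{eq:g} that
\[ \Psi'(x)=\theta q^jx^{k-j-1}\big((j+1)g_{j+1}+o(1)\big). \]
Thus $|\Psi'|\asymp\lambda_j$. The number of integers $x$ in the interval with $\|\Psi(x)-t_j\|\ll H^{-j}+\lambda_j$ is therefore
\[ \ll(1+M^\omega q^{-D}\lambda_j)(1+H^{-j}/\lambda_j), \]
and each $x$ accounts for $O(1)$ pieces. We sum over $B_D$ and use \eqref{eq:j}. The number of boxes with the given $d$ and $q$ that contain $\mathbf t$ is
\[ \ll(M^{1-\omega}q^D+M\lambda_j)(1+H^{-r}/\lambda_j)\ll M\big(\Lambda+H^{-r}(M/L)^D\big). \]
There are $O(EL/H)$ pairs $(d,q)$, so $\mathcal MH/M\ll EL^{D+1}M^{-\omega}+EM^DH^{-r}$. We insert this into \eqref{eq:holder}.
\end{proof}

Let $0<\vartheta\le\kappa_0/8$, $0<\alpha<k$ and $0<\sigma<1/2$. We call the triple $(\vartheta,\alpha,\sigma)$ \emph{admissible} if, for some $\eta>0$,
\begin{align}
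\sum_{d\le M^\vartheta}|T_d(\theta;M)|&\ll M^{1-\eta}\qquad(M^{-\alpha}\le|\theta|\le M^\eta),\label{eq:W1}\\
T_1(\theta;M)&\ll M^{1-\sigma}\qquad(M^{-2k\sigma}\le|\theta|\le M^\eta).\label{eq:W2}
\end{align}

\begin{corollary}\label{cor:adm}
There are positive constants $\vartheta$, $C_0$ and $\tau\ge23/5$, depending only on $\gamma$, such that the triple
\[ \big(\vartheta,\ k-\tau,\ \omega k^{-2}\exp(-C_0/k)\big) \]
is admissible whenever $k>\tau+2/5$. For $\gamma>205/243$ these constants are absolute, and $\tau=23/5$.
\end{corollary}

\begin{proof}
We use Lemma \ref{lem:weyl} with $J=\lceil2k\rceil+D+2$. Since $L<M^{1/2}$, the upper bound for $F$ holds when $|\theta|\le M$. Take $E=H=\lceil M^\vartheta\rceil$, with $\vartheta$ so small that $EL^{D+1}\le M^{\omega/2}$, and take $\tau=r=\lceil(D+2)/\vartheta\rceil$.

If $\gamma>205/243$, then $D=1$ and $\omega>0.81$, and we take instead
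\[ E=\lceil M^{0.001}\rceil,\qquad H=\lceil M^{0.201}\rceil,\qquad r=5,\qquad \vartheta=\min(0.001,\kappa_0/8). \]
In this case $M^r/L\le M^{23/5}$ and $EL^2M^{-\omega}+EMH^{-5}\ll M^{-0.003}$.

In both cases we obtain \eqref{eq:W1} with $\alpha=k-\tau$ and $\eta=b_0k^{-2}$. The constant $b_0>0$ depends only on $\gamma$ and is absolute in the second case. The same is true of $k_1$ and of the $O$-constants in the next paragraph.

Suppose that $k\ge k_1$, with $k_1$ large. Take $E=1$, $r=\lfloor k\rfloor-1$ and $H=\lceil M^{(D+1)/r}\rceil$. Then $L=M^{O(1/k)}$, so the lemma applies for $M^{-1}\le|\theta|\le M$ with some $J=k+O(1)$. The saving in the exponent is $\omega k^{-2}(1+O(1/k))$. This proves \eqref{eq:W2} with the stated $\sigma$, if $C_0$ is large. For $k<k_1$, we enlarge $C_0$ so that $\sigma\le b_0k^{-2}$. Then \eqref{eq:W2} follows from \eqref{eq:W1}, because $2k\sigma\le2/5\le\alpha$.
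\end{proof}

The next two lemmas treat small $c$ and are needed only for Theorem \ref{thm2}. For $\mathbf w\in(0,1)^r$ and $I\subseteq\{1,\dots,r\}$, write $w_I=\sum_{i\in I}w_i$ and $y^I=\prod_{i\in I}y_i$. Put
\[ G_{\mathbf w}(\mathbf y)=\sum_{I:\,w_I<a}(a)_{|I|}\,y^I, \]
and let $\Gamma(c,\mathbf w)$ be the coefficient of $y_1\cdots y_r$ in the Taylor series of $G_{\mathbf w}^c$.

\begin{lemma}\label{lem:w}
For every non-integer $c>1$ there are $r$ and $\mathbf w\in(0,1)^r$ such that $w_1+\dots+w_r=ac$, no $w_I$ equals $a$, and $\Gamma(c,\mathbf w)\ne0$.
\end{lemma}

\begin{proof}
We compute modulo $y_1^2,\dots,y_r^2$. With $Y=1+y_1+\dots+y_r$, we have $Y^a=\sum_I(a)_{|I|}y^I$. Let $b=\{c\}$. We prove the assertion for one of the exponents $b$ and $1+b$, and then show that it passes from any exponent $c'>0$ to $c'+1$.

If $ab\notin\mathbb N$, take any $\mathbf w$ with sum $ab$. Then $G_{\mathbf w}=Y^a$, and $\Gamma(b,\mathbf w)=(ab)_r\ne0$.

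If $ab=n\in\mathbb N$, take any $\mathbf w$ with sum $a+n$ and with no $w_I$ equal to $a$. Put $R=Y^a-G_{\mathbf w}$. Since $a+n<2a$, we have $R^2=0$, and so
\[ G_{\mathbf w}^{1+b}=Y^{a+n}-(1+b)Y^nR=-bY^{a+n}+(1+b)Y^nG_{\mathbf w}. \]
Every monomial $y^I$ in $Y^n$ has $w_I<n$, so $y_1\cdots y_r$ does not occur in $Y^nG_{\mathbf w}$. Hence $\Gamma(1+b,\mathbf w)=-b(a+n)_r\ne0$.

Now let $\mathbf w'$ be suitable for $c'$. Append $D+1$ coordinates in $(0,1)$ with sum $a$, indexed by a set $I_0$. For a generic choice, $I_0$ is the only set with $w_I=a$. Move a small amount of weight between a new and an old coordinate, in either direction. This gives vectors $\mathbf w^+$ and $\mathbf w^-$, with sum $a(c'+1)$ and no subset sum equal to $a$, such that $G_{\mathbf w^+}-G_{\mathbf w^-}=(a)_{D+1}y^{I_0}$. Therefore
\[ \Gamma(c'+1,\mathbf w^+)-\Gamma(c'+1,\mathbf w^-)=(c'+1)(a)_{D+1}\Gamma(c',\mathbf w')\ne0, \]
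and one of the two vectors is suitable for $c'+1$.
\end{proof}

\begin{lemma}\label{lem:all}
An admissible triple exists for every non-integer $c>1$.
\end{lemma}

\begin{proof}
Take $\mathbf w$ from Lemma \ref{lem:w}, write $\Gamma=\Gamma(c,\mathbf w)$, and note that $r>k$. After a small perturbation that preserves the sum and $G_{\mathbf w}$, the numbers $w_I$ are distinct. Choose $\kappa>0$ so that any two of the numbers $w_I$ and $a$ differ by at least $10\kappa$, and so that $w_i\le1-\kappa$ for all $i$. Then decrease $w_1$ by $\kappa$. The sum becomes $k-\kappa$, the differences are at least $9\kappa$, and $G_{\mathbf w}$ is unchanged. We show that, for some $\eta_0\in(0,\kappa/4]$,
\begin{equation}\label{eq:all}
T_d(\theta;M)\ll M^{1-\eta_0}\qquad\big(d\le M^{\kappa/4},\quad M^{-\kappa/4}\le|\theta|\le M^{\kappa/4}\big).
\end{equation}
Any sufficiently small $\vartheta$, $\alpha$ and $\sigma$ then form an admissible triple.

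Split $[0,1/d)$ into $2^r$ equal intervals, and let $\chi$ be the indicator function modulo $1$ of one of them. It suffices to bound the sum $\Sigma$ of $\chi(m^a/d)e(\theta n_m^c)$ over $\cI(M)$. Put $\rho=\kappa/(4r)$. We apply the Weyl--van der Corput inequality \cite[Lemma 2.5]{GK} $r$ times, with shifts up to $M^{1-w_i}$, and estimate the contribution of small shifts trivially. This gives integers $q_i\in[M^{1-w_i-\rho},M^{1-w_i}]$ such that
\begin{equation}\label{eq:cube}
\Big|\frac\Sigma M\Big|^{2^r}\ll M^{-\rho}+\frac1M\bigg|\sum_m e\big(\theta\Delta_{\{1,\dots,r\}}n_m^c\big)\prod_I\chi(m_I^a/d)\bigg|.
\end{equation}
Here $m_I=m+\sum_{i\in I}q_i$, the variable $m$ runs over the interval on which all $m_I$ lie in $\cI(M)$, and $\Delta_I$ is the iterated forward difference with steps $q_i$, $i\in I$.

Consider a non-zero term. The fractional parts $\{m_I^a\}$ all lie in one interval of length $2^{-r}$, so $|\Delta_In_m-\Delta_Im^a|\le1/2$ for $I\neq\varnothing$. Also,
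\[ \Delta_Im^a=(a)_{|I|}q^Im^{a-|I|}\big(1+O(M^{-9\kappa})\big),\qquad M^{-w_I-\kappa/4}\le q^IM^{-|I|}\le M^{-w_I}. \]
If $w_I>a$, the integer $\Delta_In_m$ must therefore vanish. If $w_I<a$, it equals $(a)_{|I|}q^Im^{a-|I|}(1+O(M^{-8\kappa}))$.

The polynomial $P(\mathbf x)=\sum_I(\Delta_In_m)x^I$ takes the values $n_{m_I}$ at the vertices of $[0,1]^r$. By the last paragraph, it has the form $m^a\widetilde G(q_1x_1/m,\dots,q_rx_r/m)$, where the coefficients of $\widetilde G-G_{\mathbf w}$ are $O(M^{-8\kappa})$. Hence
\[ \Delta_{\{1,\dots,r\}}n_m^c=\int_{[0,1]^r}\frac{\partial^rP^c}{\partial x_1\cdots\partial x_r}\,d\mathbf x=q_1\cdots q_rm^{k-r}\big(\Gamma+O(M^{-8\kappa})\big). \]
The phase in \eqref{eq:cube} is thus $f(m)+O(M^{-6\kappa})$, where
\[ f(x)=\Gamma\theta q_1\cdots q_rx^{k-r},\qquad M^{\kappa/2}\ll|f(x)|\ll M^{2\kappa}. \]

Let $R=\lceil M^{\rho'}\rceil$, with $0<\rho'\le\kappa/4$, and replace $\chi$ by its Fej\'er mean of order $R$. This mean takes values in $[0,1]$. It differs from $\chi$ by $O(R^{-1/2})$, except within $R^{-1/2}$ of the two discontinuities. By \eqref{eq:disc}, the sum in \eqref{eq:cube} changes by $O(MR^{-1/2}+M^{1-\kappa_0})$. Expanding the product leaves $O(R^{2^r})$ sums, with bounded coefficients, of the form
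\[ \sum_me\Big(f(m)+\sum_I\frac{h_I}d\Delta_Im^a\Big),\qquad h_I\in\mathbb Z,\quad h_I\ll R. \]

A term with $h_I\ne0$ has size $M^{a-w_I}$, up to a factor $M^{\pm\kappa}$. The sizes of these terms and of $f$ therefore differ pairwise by positive powers of $M$. Each differentiation divides the size of a term by a quantity $\asymp M$, since $a\notin\mathbb N$ and $k-r<0$. The largest term thus dominates all the derivatives, and its size $F$ satisfies $M^{\kappa/3}\le F\le M^{D+2}$. Lemma \ref{lem:vdc} bounds each sum by $O(M^{1-\kappa'})$, with $\kappa'$ independent of $\rho'$. Choosing $\rho'$ small, we obtain \eqref{eq:all}.
\end{proof}

We now turn to the primes. Let $\cP\subseteq\mathcal N_\gamma$ satisfy \eqref{eq:dens}, and put $\cP(M)=\cP\cap\{n_m:m\in\cI(M)\}$. We call $M$ \emph{good} if
\[ \#\cP(M)\ge\frac{\delta\gamma M}{2k\log M}. \]
For good $M$, let $\mu_M$ be the uniform probability measure on the points $p^cM^{-k}$, $p\in\cP(M)$. These points lie in $[0,2.8]$.

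\begin{lemma}\label{lem:sieve}
Let $(\vartheta,\alpha,\sigma)$ be admissible, and put $A_0=8/(\delta\gamma\vartheta)$. There is a constant $K$ such that $[x/K,x]$ contains a good number for all large $x$. Moreover, for every large good $M$ there is a finite measure $\nu_M\ge\mu_M$ with
\begin{align}
|\widehat\nu_M(\xi)|&\le A_0(1+|\xi|)^{-1}+M^{-4\vartheta}&&(|\xi|\le M^{2\vartheta}),\label{eq:nu1}\\
\widehat\nu_M(\xi)&\ll M^{-\eta}&&(M^{k-\alpha}\le|\xi|\le M^{k+\eta}).\label{eq:nu2}
\end{align}
\end{lemma}

\begin{proof}
Selberg's sieve \cite[Chapter 3]{HR} provides real numbers $\rho_d\ll d^\eps$, $d\le M^\vartheta$, such that $\rho_1=1$, the function $w(n)=\sum_{d\mid n}\rho_d$ is non-negative, and $0<\sum_d\rho_d/d\le2/(\vartheta\log M)$. We have $w(p)=1$ for $p\in\cP(M)$, and
\[ \sum_{m\in\cI(M)}w(n_m)e(\theta n_m^c)=\sum_{d\le M^\vartheta}\rho_dT_d(\theta;M). \]

Taking $\theta=0$ and using \eqref{eq:low}, we see that $\#\cP(M)\ll M/\log M$. Hence the number of $m\le x$ with $n_m\in\cP$ is $O(x/\log x)$. By \eqref{eq:dens}, it is also at least $(\delta\gamma+o(1))x/\log x$. Let $K$ be a power of $1+1/k$. If $[x/K,x]$ contained no good number, the same count would be at most $(\delta\gamma/2+O(1/K)+o(1))x/\log x$. This is impossible when $K$ is large.

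Let $\nu_M$ give mass $w(n_m)/\#\cP(M)$ to the point $n_m^cM^{-k}$, for $m\in\cI(M)$. Then \eqref{eq:nu2} follows from \eqref{eq:W1}. The bound \eqref{eq:nu1} follows from \eqref{eq:low}, because $\kappa_0\ge8\vartheta$ and
\[ \bigg|\int_{\cI(M)}e\big(\xi(x/M)^k\big)\,dx\bigg|=\frac Mk\bigg|\int_1^{(1+1/k)^k}y^{1/k-1}e(\xi y)\,dy\bigg|\le\frac{2M}{k(1+|\xi|)}. \qedhere \]
\end{proof}

Our last lemma is a form of the Davenport--Heilbronn method that needs cancellation only for a majorant.

\begin{lemma}\label{lem:DH}
For each $A\ge1$ there are positive integers $u=u(A)$ and $B=B(A)$ with the following property. Let $Z\ge1$ and $0<\zeta\le1/B$. Let $\mu$ and $\mu'$ be finitely supported probability measures on $[0,5]$, and let $\nu\ge\mu$ be a finite measure. Suppose that
\[ |\widehat\nu(\xi)|\le\frac A{1+|\xi|}+\zeta^2\quad(|\xi|\le BZ),\qquad \zeta\int_{-Z}^Z|\widehat{\mu'}(\xi)|\,d\xi\le\frac1B. \]
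Then $[0,5u+1]$ contains an interval of length $1$ whose points all lie within $O_{A,\eps}(Z^{\eps-1})$ of the support of $\mu^{*u}*\mu'$.
\end{lemma}

\begin{proof}
Let $0<|\xi|\le Z$ and $R=\lceil R_0\max(1,|\xi|^{-1})\rceil$, where $R_0=(60A)^2$. We take $B\ge R_0$. Majorizing by the Fej\'er kernel, we find that, for every real $y$,
\[ \mu\Big\{x:\|\xi x-y\|\le\frac1{2R}\Big\}\le\frac3R\sum_{|j|<R}|\widehat\nu(j\xi)|\le15AR_0^{-1/2}+6\zeta^2\le\frac12. \]
For a suitable $y$ we have $|\widehat\mu(\xi)|=\int\cos2\pi(\xi x-y)\,d\mu(x)$, and this is at most $1-R^{-2}$. Hence, for some $b=b(A)>0$,
\begin{equation}\label{eq:gap}
|\widehat\mu(\xi)|\le\exp\big(-b\min(1,\xi^2)\big)\qquad(|\xi|\le Z).
\end{equation}

Next, let $\xi_1,\dots,\xi_n\in[-Z,Z]$ be $1$-separated points with $|\widehat\mu(\xi_i)|\ge V\ge2\zeta$. For suitable $c_i$ of modulus $1$, Cauchy's inequality gives
\[ n^2V^2\le\int\Big|\sum_ic_ie(\xi_ix)\Big|^2d\nu(x)\le\sum_{i,j}|\widehat\nu(\xi_i-\xi_j)|\le5An^{3/2}+n^2\zeta^2. \]
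Thus $n\ll_AV^{-4}$. Summing over dyadic $V$, we deduce that
\begin{equation}\label{eq:fifth}
\int_{\mathfrak L}|\widehat\mu(\xi)|^5\,d\xi\ll_A1,\qquad \mathfrak L=\{\xi\in[-Z,Z]:|\widehat\mu(\xi)|\ge2\zeta\}.
\end{equation}

Fix an even Schwartz function $\Phi\ge0$ with integral $1$ and with $\widehat\Phi$ supported in $[-1,1]$. Let $\bar x$ and $v\le25$ be the mean and variance of $\mu$. For $y\in[u\bar x,u\bar x+1]$, consider
\[ \mathcal R(y)=\int Z\Phi(Z(x-y))\,d(\mu^{*u}*\mu')(x)=\int_{-Z}^Z\widehat\mu(\xi)^u\,\widehat{\mu'}(\xi)\,\widehat\Phi(\xi/Z)e(-y\xi)\,d\xi. \]

On the major arc $|\xi|\le u^{-2/5}$, we have $\widehat\mu(\xi)=e(\bar x\xi)\exp(-2\pi^2v\xi^2+O(|\xi|^3))$. The integrand is therefore $\exp(-2\pi^2uv\xi^2)(1+O(u^{-1/5}))$, with an absolute implied constant. For large $u$, this arc contributes $\gg u^{-1/2}$ to the real part. By \eqref{eq:gap} and \eqref{eq:fifth}, the rest of $\mathfrak L$ contributes $O_A(\exp(-b(u-5)u^{-4/5}))$. The remaining $\xi$ contribute at most $2/B$.

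Choosing first $u$ and then $B$ large, we obtain $\mathcal R(y)\gg_A1$. If $y$ has distance $\Delta>0$ from the support, then $\mathcal R(y)\ll_jZ(Z\Delta)^{-j}$ for every $j$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We work with any set of primes $\cP\subseteq\mathcal N_\gamma$ satisfying \eqref{eq:dens} and any admissible triple $(\vartheta,\alpha,\sigma)$, and we specialize at the end. Let $\cS_n$ be the set of sums $p_1^c+\dots+p_n^c$ with all $p_i\in\cP$.

\subsection{From one interval to all large numbers}\label{sec:coarse}

Fix $n$, $B$ and a real number $\lambda$. Suppose that, for every large good $M$, there is an interval $I\subseteq[0,BM^k]$ of length $M^k$ whose points all lie within $O(M^\lambda)$ of $\cS_n$. We claim that, for some fixed $r$, every large $N$ lies within $O(N^{\lambda/k})$ of $\cS_{n+r}$. We also claim that one can take $r=1$ if the ratio of consecutive elements of $\cP$ tends to $1$.

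By Lemma \ref{lem:sieve}, there is a good $M$ with $M^k\asymp N$ and $BM^k\le N/2$. Then $N-I$ is a subinterval of $[N/2,N]$ of length $\gg N$, and it suffices to show that it meets $\cS_r$. Under the condition on ratios, it meets $\cS_1$. In general, Lemma \ref{lem:sieve} provides $p\in\cP$ with $N\ll p^c\le M^k$. Let $p_0=\min\cP$, and let $r$ be a constant with $rp^c\ge N$. The numbers $ip^c+(r-i)p_0^c$, $0\le i\le r$, increase from $O(1)$ to at least $N$ in steps smaller than $M^k$. One of them lies in $N-I$.

\subsection{A majorant for all frequencies}

Lemma \ref{lem:sieve} says nothing about the range $M^{2\vartheta}<|\xi|<M^{k-\alpha}$. We deal with this range by convolving with a nearly uniform measure supported on sums of a few primes.

Apply Lemma \ref{lem:DH} to $\mu_M$ and $\nu_M$, with $A=A_0$, $Z=M^\vartheta$, $\zeta=M^{-2\vartheta}$, and with $\mu'$ the unit mass at $0$. Its hypotheses hold by \eqref{eq:nu1}. We rescale by $M^k$ and use \S\ref{sec:coarse}, calling the resulting constant $r_1$. It follows that every large $N$ lies within $N^{1-\beta}$ of $\cS_{s_1}$, where
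\[ \beta=\vartheta/(3k),\qquad s_1=u(A_0)+r_1. \]
Applying this to $N-2N^{1-\beta}$, we find $x\in\cS_{s_1}$ with $N^{1-\beta}\le N-x\le3N^{1-\beta}$. We continue with $N-x$ in place of $N$, and perform the step
\begin{equation}\label{eq:l}
l=\big\lceil3\vartheta^{-1}k\log(k/\alpha)\big\rceil
\end{equation}
times in all. Since $k(1-\beta)^l<\alpha$, every point of $[M^k,2M^k]$ lies within $M^{\alpha-\eta}$ of $\cS_{ls_1}$.

Map each $y\in[1,2]$ to the nearest point of $M^{-k}\cS_{ls_1}$, and let $\mu_1$ be the image of Lebesgue measure. This is a finitely supported probability measure on $[0,2.2]$, and
\[ |\widehat\mu_1(\xi)|\le2(1+|\xi|)^{-1}+O\big(|\xi|M^{\alpha-k-\eta}\big). \]
For $|\xi|\le M^{k-\alpha}$ we combine this with $|\widehat\nu_M(\xi)|\le\widehat\nu_M(0)\le2A_0$. For larger $|\xi|$ we use \eqref{eq:nu2}. Thus, for some $\eta_1>0$ and all large good $M$,
\begin{equation}\label{eq:full}
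\big|\widehat\nu_M(\xi)\widehat\mu_1(\xi)\big|\le4A_0(1+|\xi|)^{-1}+M^{-2\eta_1}\qquad(|\xi|\le M^{k+\eta_1}).
\end{equation}

\subsection{The mean value}

Put
\[ v=\lceil k\rceil,\qquad t=\Big\lceil k\log\frac1{2\sigma}\Big\rceil,\qquad \Delta=k\Big(1-\frac1k\Big)^t,\qquad W=M^\Delta. \]
Then $\Delta<2k\sigma$. By Lemma \ref{lem:sieve}, we can choose good numbers $M_1\ge\dots\ge M_t$ with
\[ M_i\asymp M^{(1-1/k)^{i-1}},\qquad (2v+2t)M_1^k\le M^k. \]
Define
\[ S_i(\theta)=\frac1{\#\cP(M_i)}\sum_{p\in\cP(M_i)}e(\theta p^c),\qquad \mathcal G(\theta)=S_1(\theta)\cdots S_t(\theta). \]

The numbers $p^c$ with $p\in\cP(M_i)$ are $\gg M_i^{k-1}$ apart. We also have $M_{i+1}^k\asymp M_i^{k-1}$ and $W\asymp M_t^{k-1}$. So if $p_1^c+\dots+p_t^c$, with $p_i\in\cP(M_i)$, is to lie in a given interval of length $2W$, there are $O(1)$ choices for each of $p_1,\dots,p_t$ in turn. The total number of tuples is $\gg M^{k-\eps}/W$.

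Let $I$ be an interval of length $1/W$. We majorize its indicator function by a constant multiple of a translate of $(\sin\pi W\theta)^2/(\pi W\theta)^2$, whose Fourier transform is bounded by $1/W$ and vanishes outside $[-W,W]$. This gives
\begin{equation}\label{eq:G}
\int_I|\mathcal G(\theta)|^2\,d\theta\ll M^{\eps-k}.
\end{equation}

Let $\Theta=M^{\eta_2}$, where $\eta_2>0$ is smaller than $\eta_1$, than $2k\sigma-\Delta$, and than the number $\eta$ in \eqref{eq:W2}. The function $\max(0,1-|\theta|/(2\Theta))$ has a non-negative Fourier transform. In the mean value of $|S_1|^{2v}|\mathcal G|^2$ with this weight, we may therefore extend the sum over $\cP(M_1)$ in the first factor to all $n_m$ with $m\in\cI(M_1)$. We use the trivial bound for $|\theta|\le1/W$, and \eqref{eq:W2} for $|\theta|>1/W$. Together with \eqref{eq:G}, this yields
\begin{align*}
\int_{-\Theta}^\Theta|S_1(\theta)|^{2v}|\mathcal G(\theta)|^2\,d\theta
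&\ll M^\eps\int_{-2\Theta}^{2\Theta}\Big|\frac{T_1(\theta;M_1)}{M_1}\Big|^{2v}|\mathcal G(\theta)|^2\,d\theta\\
&\ll M^{\eps-k}\big(1+\Theta WM^{-2v\sigma}\big)\ll M^{\eps-k}.
\end{align*}

Let $\mu_2$ be the probability measure with $\widehat\mu_2(\xi)=S_1(\xi M^{-k})^{2v}\mathcal G(\xi M^{-k})^2$. It is supported on $[0,5]\cap M^{-k}\cS_{2v+2t}$. With $Z=M^k\Theta$, the last estimate reads
\begin{equation}\label{eq:mu2}
\int_{-Z}^Z|\widehat\mu_2(\xi)|\,d\xi\ll M^\eps.
\end{equation}

\subsection{Completion of the proof}

We apply Lemma \ref{lem:DH} with this $Z$ and with
\[ \mu=\mu_M*\mu_1,\qquad \nu=\nu_M*\mu_1,\qquad \mu'=\mu_2,\qquad A=4A_0,\qquad \zeta=M^{-\eta_1}. \]
The hypotheses hold by \eqref{eq:full} and \eqref{eq:mu2}. After rescaling, we obtain an interval of length $M^k$ whose points lie within $O(M^{-\eta_2/2})$ of $\cS_n$, where $n=u(4A_0)(1+ls_1)+2v+2t$. A second appeal to \S\ref{sec:coarse}, with constant $r_2$, shows that \eqref{eq:main} is soluble for $s=n+r_2$. Thus
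\begin{equation}\label{eq:final}
H(c;\cP)\le2\lceil k\rceil+2\Big\lceil k\log\frac1{2\sigma}\Big\rceil+u(4A_0)\big(1+l(u(A_0)+r_1)\big)+r_2 .
\end{equation}

Now suppose that the ratio of consecutive elements of $\cP$ tends to $1$, so that $r_1=r_2=1$. Suppose also that $k>\tau+2/5$, and take the triple from Corollary \ref{cor:adm}. Then
\[ k\log(k/\alpha)\le\frac{k\tau}{k-\tau}\le\tau+3\tau^2. \]
By \eqref{eq:l}, the number $l$ is bounded in terms of $\tau$ and $\vartheta$. Furthermore,
\[ k\log\frac1{2\sigma}=2k\log k-k\log(2\omega)+C_0. \]
Hence \eqref{eq:final} gives
\begin{equation}\label{eq:bound}
H(c;\cP)\le4k\log k+\big(2-2\log(2\omega)\big)k+C,
\end{equation}
where $C$ depends only on $\vartheta$, $\tau$, $C_0$ and a lower bound for $\delta\gamma$.

Finally, let $c>5$ and $\gamma>2426/2817$, and let $\cP$ be the set of all primes in $\mathcal N_\gamma$. By the theorem of Rivat and Sargos, \eqref{eq:pnt} holds. It implies \eqref{eq:dens} with $\delta=1/2$, as well as the condition on ratios. The constants in Corollary \ref{cor:adm} are absolute, and $k>5=\tau+2/5$. Since $\omega=2-1/\gamma>0.838$, we have $2-2\log(2\omega)<1$. Theorem \ref{thm1} now follows from \eqref{eq:bound}. \qed

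\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\subsection{Theorem \ref{thm2}}

Lemma \ref{lem:all} provides an admissible triple for every non-integer $c>1$. The bound \eqref{eq:final} was proved without the condition on ratios, so $H(c;\cP)$ is finite. When $\gamma>205/243$, the set of all primes in $\mathcal N_\gamma$ satisfies \eqref{eq:dens} by the theorem of Rivat and Wu. \qed

\subsection{Theorem \ref{thm3}}

Take $c_0=\tau+2/5$, with $\tau$ as in Corollary \ref{cor:adm}. For $c>c_0$ we have $k>\tau+2/5$, and the theorem is the bound \eqref{eq:bound}. The constants $\vartheta$, $\tau$ and $C_0$ depend only on $\gamma$. When $\gamma>205/243$, they are absolute and $c_0=5$. \qed

\end{document}
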